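\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ess}{\mathbb{S}}
\newcommand{\w}{{\underline{w}}}
\newcommand{\vv}{{\underline{v}}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\wt}{\widetilde}
\newcommand{\immerses}{\looparrowright}

\title{Essential surfaces from even sets of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

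\begin{abstract}
Wilton proved that a one-ended hyperbolic group which splits as a graph of free groups with cyclic edge groups has a quasiconvex surface subgroup. We give a short, elementary proof of this theorem and of the relative theorem for free groups behind it. The new step is to average over the mod 2 cycles of a line pattern. This replaces the JSJ decomposition and the study of its rigid vertices.
\end{abstract}

The background to this paper is a question of Gromov.

\begin{question}\label{qu: Gromov}
Must a hyperbolic group with one end have a surface subgroup?
\end{question}

By a \emph{surface group} we mean the fundamental group of a closed surface with $\chi\leq 0$. The answer is `yes' for closed hyperbolic 3-manifold groups, by Kahn and Markovic \cite{KM}, and for random groups, by Calegari and Walker \cite{CW}. Our purpose is to give a simple proof of a third case, due to Wilton \cite[Theorem A]{W18}.

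\begin{letterthm}[Wilton]\label{thm: A}
Suppose that a one-ended hyperbolic group $G$ splits as a graph of free groups with cyclic edge groups. Then $G$ has a quasiconvex surface subgroup.
\end{letterthm}

Calegari had earlier found surface subgroups when $H_2(G;\mathbb{Q})\neq 0$ \cite{C08}. Various doubles of free groups were treated by Gordon--Wilton \cite{GW}, Kim--Wilton \cite{KW} and Kim--Oum \cite{KO}, and Le and Tran have recently given a direct argument for doubles along short words \cite{LT}. Theorem \ref{thm: A} is also the source of Wilton's results on surface subgroups and profinite completions of limit groups \cite[\S\S6--7]{W18}.

The difficulty lies in a statement about one vertex group at a time. A vertex group and its incident edge groups are modelled by a \emph{graph pair} $(\Gamma,\w)$, a finite graph with a family of immersed circles. The circles lift to a family of \emph{lines} in the universal cover. Roughly, the pair is \emph{irreducible} if $\pi_1\Gamma$ does not split freely relative to $\w$. A map of pairs is \emph{essential} if it is injective on fundamental groups and on lines, and \emph{admissible} if it covers all the circles with the same positive degree. We also reprove the following theorem \cite[Theorem F and \S5]{W18}.

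\begin{letterthm}[Wilton]\label{thm: B}
Every irreducible graph pair $(\Gamma,\w)$ receives an admissible, essential map $(\Sigma,\partial\Sigma)\to(\Gamma,\w)$, where $\Sigma$ is a compact surface without closed components.
\end{letterthm}

Wilton uses linear programming, in the spirit of Calegari \cite{C09}, to find a pair mapping to $(\Gamma,\w)$ with extremal Euler characteristic. His linear system has to certify irreducibility, so it records a folded and an unfolded pair at once. He then extracts a surface from the extremal pair using the relative JSJ decomposition, his earlier theorem on finite covers of rigid pairs \cite{W12}, a relative Shenitzer lemma and Marshall Hall's theorem. The later treatment in \cite{W22a,W22b} has a different linear system, but still draws on \cite{W12,W18} to produce the surface. We know of no other proof of the general case.

We keep Wilton's framework and his idea of taking an extremal pair, but replace irreducibility by a parity condition. Call a set of lines \emph{even} if each edge of the universal cover lies on an even number of its members. Even sets are usually infinite, but they form a vector space over $\Z/2$, and only finitely many lines pass through a vertex. So it makes sense to ask what a uniformly random even set looks like at a vertex.

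Consider the admissible immersions of pairs into $(\Gamma,\w)$ whose circles cross every edge a positive, even number of times. They are described by the rational points of a compact polytope. The local statistics of a random even set solve the equations of this polytope, so it is non-empty. Now choose an immersed pair with the most vertices per unit of degree. A random even set of \emph{its} lines gives another point of the polytope. That point has strictly more vertices, unless in each component the only non-empty even set is the set of all lines. A component with this property is called a \emph{circuit}, and a short argument with Whitehead graphs shows that circuits are surfaces. This is the whole proof of Theorem \ref{thm: B}.

To deduce Theorem \ref{thm: A}, we glue finite covers of these surfaces directly into a closed surface, much as in \cite{C08,KW}. The deduction in \cite{W18} invokes Wise's separability theorem, Dehn's lemma and the local quasiconvexity theorem of Bigdely--Wise; we need none of them. Beyond covering spaces and Bass--Serre theory, we use only three textbook facts about hyperbolic groups, which are stated in Section \ref{sec: Subgroups}.

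Some of the ingredients have precedents elsewhere. Our equations are those of Kim and Oum \cite{KO} for cycles in a Whitehead graph, with even subgraphs allowed in place of cycles. Bowen \cite{B} and Woodhouse \cite{Wo} used invariant measures to solve gluing equations in other settings. The space of even sets resembles the cycle space of an infinite graph \cite{DK}, and the recognition of circuits is an elementary relative of the Eckmann--M\"uller theorem on Poincar\'e duality pairs \cite{EM}.

Section \ref{sec: Pairs} fixes the terminology. Section \ref{sec: Unfolding} constructs even sets and shows that circuits are surfaces. The polytope is defined in Section \ref{sec: Polytope}. Section \ref{sec: Averaging} contains the averaging lemma and the proof of Theorem \ref{thm: B}, and Section \ref{sec: Subgroups} contains the proof of Theorem \ref{thm: A}.

\section{Pairs and lines}\label{sec: Pairs}

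Apart from even sets, the notions in this section come from \cite{W18}. An edge $e$ of a graph is oriented, with initial vertex $\iota(e)$ and reverse $\bar e$. Morphisms of graphs send edges to edges, and an \emph{immersion} is a locally injective morphism.

\subsection{Graph pairs}

\begin{definition}
A \emph{graph pair} $(\Gamma,\w)$ consists of a finite graph $\Gamma$, possibly disconnected, with all valences at least two, and an immersion $\w:\ess_\w\to\Gamma$ of a finite disjoint union of circles. The vertices of $\ess_\w$ above a vertex $x$ are the \emph{corners} at $x$. The edges of $\ess_\w$ above an edge $e$ are the \emph{strands} of $e$.
\end{definition}

\begin{definition}
A connected graph pair is \emph{reducible} if one of the following holds:
\begin{enumerate}[(i)]
\item $\ess_\w$ is empty;
\item $\w$ is a single circle, which generates $\pi_1\Gamma$;
\item $\pi_1\Gamma=A*B$ with $A,B\neq 1$, and each circle is conjugate into $A$ or $B$.
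\end{enumerate}
A graph pair is \emph{irreducible} if none of its components is reducible.
\end{definition}

The \emph{Whitehead graph} $\Wh(x)$ has a vertex for each edge starting at $x$, and an edge for each corner at $x$. A corner joins the images of the two edges of $\ess_\w$ that start there. Since $\w$ is an immersion, $\Wh(x)$ has no loops, and its edges at the vertex $e$ correspond bijectively to the strands of $e$.

Let $\Gamma$ be connected, with universal cover $\wt\Gamma$. The \emph{lines} of $(\Gamma,\w)$ are the components of the fibre product $\wt\Gamma\times_\Gamma\ess_\w$. Each embeds in $\wt\Gamma$ as a bi-infinite geodesic, though different lines may have the same image. The lines through a lift of a vertex $x$ correspond bijectively to the corners at $x$, and the lines through a lift of an edge $e$ to the strands of $e$.

\begin{definition}
A set of lines is \emph{even} if every edge of $\wt\Gamma$ lies on an even number of its members. The even sets form a vector space over $\Z/2$ under symmetric difference, and this space is invariant under deck transformations.
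\end{definition}

For a disconnected pair, lines and even sets are considered one component at a time.

\subsection{Maps of pairs}

Let $(Y,\vv)$ be either a graph pair, or a compact surface together with the inclusion $\vv:\ess_\vv\to Y$ of its boundary. In the second case, the lines are the boundary components of the universal cover. A \emph{map of pairs} $(Y,\vv)\to(\Gamma,\w)$ consists of a map $f:Y\to\Gamma$ and a local homeomorphism $\phi:\ess_\vv\to\ess_\w$ with $f\circ\vv=\w\circ\phi$. Between graph pairs, both are required to be morphisms of graphs.

\begin{definition}
A map of pairs is \emph{admissible}, of \emph{degree} $n\geq 1$, if $\phi$ is $n$-to-one over every point. It is \emph{essential} if, on each component of $Y$, it is $\pi_1$-injective and a lift to universal covers sends distinct lines to distinct lines. A map of graph pairs is an \emph{immersion}, written $\immerses$, if each induced map of Whitehead graphs is injective on vertices and on edges.
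\end{definition}

\begin{remark}\label{rem: Essential}
Essential maps are closed under composition and under passing to finite covers of the domain. We need two kinds of examples.
\begin{enumerate}[(i)]
\item An immersion is essential. Indeed, it lifts to an embedding of trees. So two lines sent to the same line pass through a common vertex, where they define corners with the same image, and hence they are equal.
\item If $f$ is a homotopy equivalence and $\phi$ is a homeomorphism, then the map is bijective on lines, and so is essential. This is because the lines above a circle correspond to the cosets of the cyclic subgroup that it generates.
\end{enumerate}
\end{remark}

\section{Unfoldings and circuits}\label{sec: Unfolding}

All pairs in this section are connected. An \emph{unfolding} of $(\Gamma,\w)$ is a map of graph pairs $(\Gamma',\w')\to(\Gamma,\w)$ that is a homotopy equivalence on the graphs and the identity on the circles. The two pairs have the same lines, and one is irreducible if and only if the other is.

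\begin{remark}\label{rem: Even sets fold}
A set of lines that is even for $(\Gamma',\w')$ is even for $(\Gamma,\w)$. Indeed, the set of lines through an edge of $\wt\Gamma$ is the disjoint union of the sets of lines through its preimages in $\wt\Gamma'$.
\end{remark}

The next two lemmas go back to Whitehead \cite{Wh}; the formulation by unfolding follows \cite[\S2]{W18}.

\begin{lemma}\label{lem: Unfold}
If $\w$ is surjective, then $(\Gamma,\w)$ has an unfolding $(\Gamma',\w')$, with $\w'$ surjective, in which no connected Whitehead graph has a cut vertex.
\end{lemma}
\begin{proof}
If $\w'$ is surjective then $\Gamma'$ has no more edges than $\ess_\w$. Choose such an unfolding with as many edges as possible, and suppose that $e$ is a cut vertex of a connected Whitehead graph $\Wh(x)$. The other vertices of $\Wh(x)$ fall into two non-empty sets $U_1,U_2$, each joined to $e$, with no edges between them.

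Replace $x$ by two vertices $x_1,x_2$, and let the edges in $U_i$ start at $x_i$. (This rule applies to $\bar e$ if $e$ is a loop.) Replace $e$ by two edges $e_1,e_2$, where $e_i$ runs from $x_i$ to the vertex at which $\bar e$ now starts. Folding $e_1$ and $e_2$ together recovers $\Gamma'$, and this fold is a homotopy equivalence because $x_1\neq x_2$.

Each corner at $x$ meets exactly one $U_i$; send it to $x_i$. Send each strand of $e$ to the $e_i$ determined by its initial corner. This lifts $\w'$ to the new graph. Both $e_i$ receive a strand, since both $U_i$ are joined to $e$. We have contradicted the choice of $\Gamma'$.
\end{proof}

Call a pair \emph{locally irreducible} if every edge has at least two strands, and every Whitehead graph is connected and has no cut vertex.

\begin{lemma}\label{lem: Whitehead}
An irreducible pair has a locally irreducible unfolding.
\end{lemma}
\begin{proof}
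We first check that the Whitehead graphs of an irreducible pair are connected. If $\Wh(x)$ is the disjoint union of two non-empty subgraphs, pull these apart by expanding $x$ to a new edge, which the circles avoid. If that edge does not separate, then $\pi_1\Gamma=A*\Z$ with all circles conjugate into $A$, and $A\neq 1$ because there is a circle. If it separates, then neither side is a tree, since each side has an edge and at most one vertex of valence one. In both cases the pair is reducible.

In particular, Whitehead graphs have no isolated vertices, so $\w$ is surjective. The unfolding given by Lemma \ref{lem: Unfold} is again irreducible, so its Whitehead graphs are connected and have no cut vertices. Suppose that one of its edges has just one strand. The Whitehead graph at either end then has a leaf, and so must be a single edge. Thus the neighbouring edges also have one strand. Continuing, we find that $\Gamma'$ is a circle and $\w'$ is a homeomorphism, contrary to irreducibility.
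\end{proof}

In a locally irreducible pair, even sets can be built greedily.

\begin{lemma}\label{lem: Greedy}
If $(\Gamma,\w)$ is locally irreducible, then each line $\ell$ belongs to a set of lines $C$ such that every edge of $\wt\Gamma$ lies on exactly zero or two members of $C$.
\end{lemma}
\begin{proof}
Any two edges of $\Wh(x)$ at a vertex $e$ lie on an embedded cycle, because their other endpoints are connected in $\Wh(x)\smallsetminus e$.

Work in $\wt\Gamma$, whose Whitehead graphs are copies of those of $\Gamma$. Choose an edge of $\ell$ and select two of its strands, one of them on $\ell$. Now visit the vertices in order of distance from this edge. We reach each vertex along an edge on which zero or two strands have been selected. In the first case, select nothing further at this vertex. In the second, select an embedded cycle in the Whitehead graph through the two corresponding corners, together with the strands that meet the corners of this cycle. This selects zero or two strands on each outgoing edge.

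In the end, a strand is selected if and only if the corner at either one of its ends is. So the selected corners and strands form a union of lines, and this is the required set.
\end{proof}

Together with Lemma \ref{lem: Whitehead} and Remark \ref{rem: Even sets fold}, this gives the only consequence of irreducibility that we shall use.

\begin{corollary}\label{cor: Even sets exist}
Every line of an irreducible pair belongs to an even set.
\end{corollary}

The same lemmas also recognize surfaces.

\begin{definition}
A connected graph pair $(\Delta,\vv)$ is a \emph{circuit} if every edge has a positive, even number of strands, and the only non-empty even set is the set of all lines.
\end{definition}

\begin{proposition}\label{prop: Circuits}
For every circuit $(\Delta,\vv)$, there is a compact, connected surface $\Sigma$ and an admissible, essential map $(\Sigma,\partial\Sigma)\to(\Delta,\vv)$ of degree one.
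\end{proposition}
\begin{proof}
Let $(\Delta',\vv')$ be the unfolding given by Lemma \ref{lem: Unfold}. To say that every edge of $\Delta$ has an even number of strands is to say that the circles sum to zero in $H_1(\Delta;\Z/2)$. So the same holds in $\Delta'$. In particular, every edge of $\Delta'$ has at least two strands.

Suppose that a Whitehead graph of $\Delta'$ is disconnected. Then $\wt\Delta'$ is the union of two subtrees that meet in a single vertex, each containing an edge, such that every line lies in one of them. The lines in the first subtree form a non-empty, proper even set. By Remark \ref{rem: Even sets fold}, this is impossible for a circuit.

Therefore $(\Delta',\vv')$ is locally irreducible. A set $C$ provided by Lemma \ref{lem: Greedy} is non-empty and even, so, again by Remark \ref{rem: Even sets fold}, it contains every line. Hence every edge of $\Delta'$ has exactly two strands, and every Whitehead graph is a circle.

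Let $\Sigma$ be the mapping cylinder of $\vv'$. The link in $\Sigma$ of a vertex of $\Delta'$ is homeomorphic to its Whitehead graph, so $\Sigma$ is a surface with boundary $\ess_\vv$. The composition $\Sigma\to\Delta'\to\Delta$ is essential by Remark \ref{rem: Essential}(ii).
\end{proof}

\section{Admissible even immersions}\label{sec: Polytope}

Fix a graph pair $(\Gamma,\w)$. For a set $P$ of corners and an edge $e$, let $P|_e$ be the set of strands of $e$ whose initial vertex lies in $P$. A \emph{piece} is a non-empty set $P$ of corners at a single vertex, such that every $P|_e$ has even cardinality. In other words, it is the edge set of a subgraph of a Whitehead graph with all valences even.

\begin{definition}
A \emph{weight} $t$ assigns a real number $t_P\geq 0$ to each piece $P$, subject to the equations
\begin{equation}\label{eq: Gluing}
\sum_{P|_e=A}t_P=\sum_{P|_{\bar e}=\bar A}t_P
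\end{equation}
for every edge $e$ and every non-empty set $A$ of strands of $e$, and
\begin{equation}\label{eq: Degree}
\sum_{P\ni c}t_P=1
\end{equation}
for every corner $c$. Here $\bar A$ consists of the reverses of the strands in $A$. The \emph{size} of $t$ is $|t|=\sum_P t_P$.
\end{definition}

There are finitely many pieces, and \eqref{eq: Degree} gives $t_P\leq 1$. So the weights form a compact rational polytope, which for all we know so far may be empty.

\begin{lemma}\label{lem: Realize}
For every rational weight $t$, there is an admissible immersion $(\Delta,\vv)\immerses(\Gamma,\w)$, of some degree $n$, such that $\Delta$ has $n|t|$ vertices and each edge of $\Delta$ has a positive, even number of strands.
\end{lemma}
\begin{proof}
Let $n$ be a common denominator of the $t_P$. For each piece $P$ at a vertex $x$, give $\Delta$ exactly $nt_P$ vertices above $x$, labelled $P$. Take one edge $e$ from each pair $\{e,\bar e\}$, and let $A$ be a non-empty set of its strands. By \eqref{eq: Gluing}, we can match the vertices whose labels satisfy $P|_e=A$ bijectively with those whose labels satisfy $P|_{\bar e}=\bar A$. Join each vertex of the first kind to its partner by an edge above $e$, labelled $A$.

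A vertex labelled $P$ now has one outgoing edge above $e$ if $P|_e\neq\varnothing$, and none otherwise. So $\Delta\to\Gamma$ is an immersion. Let $\ess_\vv\subseteq\Delta\times_\Gamma\ess_\w$ consist, above each vertex or edge of $\Delta$, of the corners or strands in its label. By construction, $\ess_\vv\to\ess_\w$ is a covering map, and it has degree $n$ by \eqref{eq: Degree}. The Whitehead graph at a vertex labelled $P$ is the subgraph of $\Wh(x)$ formed by the edges in $P$ and their endpoints. The lemma follows.
\end{proof}

\section{Averaging and surfaces}\label{sec: Averaging}

Let $y$ be a vertex of a graph pair $(\Delta,\vv)$, and choose a lift of $y$ to the universal cover of its component. The members of an even set that pass through this lift determine a set of corners at $y$. Let $Z_y$ be the finite vector space of all the sets of corners obtained in this way. For an edge $d$, define a vector space $Z_d$ of sets of strands likewise. Neither space depends on the lift, because deck transformations preserve evenness. Directly from the definitions,
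\begin{equation}\label{eq: Restriction}
Z_{\iota(d)}\to Z_d~,\qquad Q\mapsto Q|_d
\end{equation}
is a linear surjection, and reversal identifies $Z_d$ with $Z_{\bar d}$.

The next lemma is the heart of the proof.

\begin{lemma}[Averaging]\label{lem: Averaging}
Let $(f,\phi):(\Delta,\vv)\immerses(\Gamma,\w)$ be an admissible immersion of degree $n$. If every line of $(\Delta,\vv)$ belongs to an even set, then $(\Gamma,\w)$ has a weight of size
\[
\frac{1}{n}\sum_{y\in V(\Delta)}\left(2-\frac{2}{\# Z_y}\right)~.
\]
\end{lemma}
\begin{proof}
All probabilities below refer to uniform distributions. For each piece $P$, set
\[
t_P=\frac{2}{n}\sum_{y\in V(\Delta)}\ \Pr_{Q\in Z_y}\big[\phi(Q)=P\big]~.
\]
Since the map is injective on Whitehead graphs, $\phi(Q)$ is a piece whenever $Q\in Z_y$ is non-empty. This happens with probability $1-1/\# Z_y$, so $\sum_P t_P$ has the stated value.

Let $c'$ be a corner at $y$. By hypothesis, membership of $c'$ is a non-zero linear functional on $Z_y$, so $c'$ lies in exactly half of the elements of $Z_y$. A corner $c$ of $\Gamma$ has $n$ preimages $c'$, which lie at distinct vertices. Hence $\sum_{P\ni c}t_P=\frac2n\cdot n\cdot\frac12=1$, which is \eqref{eq: Degree}.

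Now let $A$ be a non-empty set of strands of an edge $e$ of $\Gamma$. At most one edge $d$ above $e$ starts at a given vertex $y$. For $Q\in Z_y$, the set $\phi(Q)|_e$ equals $\phi(Q|_d)$ if there is such an edge, and is empty otherwise. The linear surjection \eqref{eq: Restriction} carries the uniform distribution to the uniform distribution. Therefore
\[
\sum_{P|_e=A}t_P=\frac2n\sum_{d\in f^{-1}(e)}\ \Pr_{B\in Z_d}\big[\phi(B)=A\big]~.
\]
The right-hand side is unchanged when $(e,A)$ is replaced by $(\bar e,\bar A)$, which proves \eqref{eq: Gluing}.
\end{proof}

We apply the lemma twice: once to find a weight, and once to understand the largest weight.

\begin{proof}[Proof of Theorem \ref{thm: B}]
By Corollary \ref{cor: Even sets exist}, Lemma \ref{lem: Averaging} applies to the identity map of $(\Gamma,\w)$. So the polytope of weights is non-empty. Size is linear, so it attains its maximum at a vertex $t$ of the polytope, and $t$ is rational. Let $(\Delta,\vv)\immerses(\Gamma,\w)$ be the immersion of degree $n$ obtained from $t$ by Lemma \ref{lem: Realize}.

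In each component of $\Delta$, the set of all lines is even. Hence $\# Z_y\geq 2$ for every vertex $y$, and Lemma \ref{lem: Averaging} applies to $(\Delta,\vv)$. By the maximality of $t$,
\[
\sum_{y\in V(\Delta)}\left(2-\frac{2}{\# Z_y}\right)\leq n|t|=\# V(\Delta)~.
\]
Each summand is at least one, so $\# Z_y=2$ for all $y$. That is, at each vertex of the universal cover of a component, an even set contains either all of the lines or none of them. Adjacent vertices have a line in common, so the same alternative holds at every vertex. Thus each component of $(\Delta,\vv)$ is a circuit.

Apply Proposition \ref{prop: Circuits} to each component, and let $\Sigma$ be the disjoint union of the resulting surfaces. The composition
\[
(\Sigma,\partial\Sigma)\to(\Delta,\vv)\immerses(\Gamma,\w)
\]
is admissible of degree $n$, and is essential by Remark \ref{rem: Essential}.
\end{proof}

\begin{remark}
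We have maximized the number of vertices, whereas Wilton maximizes $-\chi$. His longer argument gives the additional information that the extremal Euler characteristic is attained by a surface \cite{W18,W22a}. That refinement is not part of Theorems \ref{thm: A} and \ref{thm: B}, and we do not reprove it.
\end{remark}

\section{Surface subgroups}\label{sec: Subgroups}

We use Bass--Serre theory in the language of graphs of spaces \cite{SW}, and the following facts about a hyperbolic group $G$ \cite[III.$\Gamma$.3.6 and III.$\Gamma$.3.10]:
\begin{enumerate}[(i)]
\item a finitely generated subgroup is quasiconvex if and only if it is undistorted;
\item infinite cyclic subgroups are undistorted;
\item an element $g$ of infinite order generates a subgroup of finite index in its centralizer $C(g)$.
\end{enumerate}
If $G$ is torsion-free and $g\neq 1$, then (iii) implies that $C(g)$ is infinite cyclic. Put $r(g)=|C(g):\langle g\rangle|$. This number is invariant under conjugation and inversion, so it is defined for any homotopically non-trivial loop in a space with fundamental group $G$. For $m\geq 1$ we have $C(g^m)=C(g)$, and so $r(g^m)=mr(g)$.

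Before gluing surfaces together, we must make the degrees of their boundary circles match. We use a familiar covering trick (compare \cite{N}).

\begin{lemma}\label{lem: Equalize}
Let $X$ be a connected complex with torsion-free hyperbolic fundamental group. Let $\Sigma\to X$ be a map from a compact surface without closed components, under which no boundary circle is null-homotopic. Then $\Sigma$ has a finite cover, with the same number of sheets over each component, on whose boundary circles $r$ is constant.
\end{lemma}
\begin{proof}
The numbers of sheets can be equalized at the end by taking disjoint copies, so we ignore that requirement.

Each component has free fundamental group of some rank $k\geq 1$. Replace it by its mod 2 homology cover, which is regular with deck group $(\Z/2)^k$. If $k\geq 2$, each boundary circle has $2^k$ or $2^{k-1}$ preimages, all of the same degree. If $k=1$, the cover is an annulus, and its two boundary circles are freely homotopic. In either case, the boundary circles of the cover can be grouped into pairs with equal values of $r$.

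Let $N$ be a common multiple of these values, over all components. Join each pair $c,c'$ by a properly embedded, co-oriented arc, and give the arc multiplicity $r(c)$. On each component, algebraic intersection with the arcs defines a homomorphism from the fundamental group to $\Z/N$. It sends each boundary circle $c$ to $\pm r(c)$, which has order $N/r(c)$. In the cover corresponding to the kernel, every circle above $c$ has degree $N/r(c)$, and so has $r=N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: A}]
The group $G$ is finitely generated and is not free. Passing to the minimal subtree of the Bass--Serre tree, we may therefore assume that the graph of groups is finite, minimal and has an edge. The edge groups are infinite cyclic, because $G$ is one-ended. The vertex groups are finitely generated, because $G$ and the edge groups are. Also, $G$ is torsion-free, because finite subgroups fix vertices.

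Thus $G=\pi_1X$, where $X$ is built from a graph pair $(\Gamma,\w)$ by joining the circles of $\w$ in pairs by annuli. The pair is irreducible. Indeed, every component carries a circle. A component whose only circle generates its fundamental group would give a leaf of the Bass--Serre tree, contrary to minimality. A free splitting of a vertex group relative to its circles would extend to a free splitting of $G$.

\medskip\noindent\emph{The closed surface.}
Take $(\Sigma,\partial\Sigma)\to(\Gamma,\w)$ from Theorem \ref{thm: B}. By Lemma \ref{lem: Equalize}, we may assume that $r=N$ on every boundary circle. The map is still essential, and is admissible of some degree $n$.

Consider an annulus of $X$, and let $\rho$ be the value of $r$ on its core. Every circle of $\partial\Sigma$ above either end of the annulus has degree $N/\rho$, so there are $n\rho/N$ circles above each end. Match those above one end with those above the other, and join each matched pair by a copy of the connected $(N/\rho)$-sheeted cover of the annulus. Doing this for all annuli produces a closed surface that maps to $X$. Let $R$ be a component of this surface, and let $H=\pi_1R$.

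\medskip\noindent\emph{Injectivity.}
The map $R\to X$ is a map of graphs of spaces, and induces an equivariant morphism $T_R\to T_X$ of Bass--Serre trees. In each tree, the edges at a vertex correspond to the lines of its vertex space. Since $(\Sigma,\partial\Sigma)\to(\Gamma,\w)$ is essential, $T_R\to T_X$ is locally injective, and hence injective. An element of the kernel of $H\to G$ therefore fixes $T_R$. But vertex stabilizers inject into $G$, so the kernel is trivial. As $H$ is infinite, it is a surface subgroup.

\medskip\noindent\emph{Quasiconvexity.}
Make $X$ a cell complex by adding one edge and one 2-cell to $\Gamma$ for each annulus, and measure distances in 1-skeleta. The universal cover $\wt X$ is a union of vertex trees and strips. There are finitely many orbits of strips, each with cocompact cyclic stabilizer. So by (ii) there is a constant $\lambda\geq 1$ with the following property. Two vertices of a strip at distance $D$ in $\wt X$ are joined by a path of length at most $\lambda D$ in the strip, and this path can be taken in one side of the strip if both vertices lie on that side.

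The same bound holds for two vertices of a vertex tree. Indeed, a path that leaves the tree through a strip must return through that strip, so each excursion can be replaced by a path along the side of the strip that is at most $\lambda$ times as long.

Let $Y\subseteq\wt X$ be the smallest subcomplex containing the image of $\wt R$. It is connected, and $H$ acts on it freely and cocompactly. Since $T_R$ embeds in $T_X$, the complex $Y$ consists of a single subtree of the vertex tree for each vertex of $T_R$, together with the whole strip for each edge of $T_R$.

Let $\gamma$ be a geodesic in $\wt X$ between two vertices of $Y$. The strips that separate its endpoints correspond to a path in $T_R$, so they lie in $Y$. Cut $\gamma$ at both ends of its first crossing of each of these strips. Each resulting subpath has both endpoints in one strip of $Y$, or in one of the subtrees that make up $Y$. Subtrees of a tree are convex, so in either case the subpath can be replaced by a path in $Y$ that is at most $\lambda$ times as long. Hence $Y$ is undistorted in $\wt X$, and so $H$ is undistorted in $G$. By (i), $H$ is quasiconvex.
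\end{proof}

\end{document}
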